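# Sharp logarithmic Sobolev and Sobolev inequalities for Dunkl operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bakry–Émery logarithmic Sobolev inequality holds for Dunkl operators with its classical constant, for every root system and every nonnegative multiplicity, with no invariance assumption on the functions. In particular, the Dunkl Ornstein–Uhlenbeck semigroup satisfies Nelson's optimal hypercontractive estimate. We then show that, for a general Dirichlet form, the sharp Euclidean logarithmic Sobolev inequality implies the sharp Sobolev inequality. This gives the best constants and all extremals in the Dunkl Sobolev inequality and in the Del Pino–Dolbeault family of Gagliardo–Nirenberg inequalities.

## 1. Introduction

### Notation

Let $R\subset\mathbb R^N$ be a root system of unit vectors, with reflections $\sigma_\alpha$, reflection group $G$ and invariant multiplicity $k\ge0$. Deleting the roots with $k_\alpha=0$ changes no operator, so we assume that all $k_\alpha>0$. Sums and products over roots run over a positive subsystem. Put
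$$t_\alpha=\langle\alpha,x\rangle,\qquad f^\alpha=f\circ\sigma_\alpha,\qquad D_\alpha f=\frac{f-f^\alpha}{2t_\alpha}.$$
The Dunkl gradient and Laplacian [R2] are
$$\nabla_kf=\nabla f+2\sum_\alpha k_\alpha\,\alpha\, D_\alpha f,\qquad \Delta_kf=\Delta f+2\sum_\alpha k_\alpha\frac{\partial_\alpha f-D_\alpha f}{t_\alpha}.$$
Set
$$w=\prod_\alpha|t_\alpha|^{2k_\alpha},\qquad n=N+2\sum_\alpha k_\alpha,\qquad c_k=\int e^{-|x|^2}w\,dx,\qquad d\mu=c_k^{-1}w\,dx.$$
Thus $\int e^{-s|x|^2}d\mu=s^{-n/2}$.

Let $(\delta_i)_{i\in I}$ be the family consisting of $\partial_1,\dots,\partial_N$ and the operators $\sqrt{2k_\alpha}\,D_\alpha$. The carré du champ of $\Delta_k$ is
$$|\delta f|^2=|\nabla f|^2+2\sum_\alpha k_\alpha(D_\alpha f)^2.$$
For a $G$-invariant potential $U$, let $\mu_U$ be the probability measure proportional to $e^{-U}\mu$. Let $\mathcal E_U(f)=\int|\delta f|^2d\mu_U$, with domain $\mathcal F_U$, the form closure of $C_c^\infty$. For $\mu$ itself we write $\mathcal E$ and $H^1_k$. For any measure, $\operatorname{Ent}(f^2)=\int f^2\log(f^2/\|f\|_2^2)$. Functions are real unless stated otherwise.

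### Previous results

Velicu [V2] studied logarithmic Sobolev inequalities for $\mu$ and for $e^{-|x|^q}\mu$, with unspecified constants depending on $N$, $R$ and $k$. The Dunkl Sobolev inequality is due to Amri and Sifi [AS]. Velicu [V1] took up the problem of its best constant, and Adhikari, Anoop and Parui [AAP] proved that extremals exist.

On a single Weyl chamber, or equivalently for invariant functions, the difference terms vanish and the sharp results are known. They follow from the theory of log-concave measures [BL1, CL] and of weighted convex cones [CRS, V1]. Summing them over the chambers costs a term $\log|G|$ in the logarithmic inequality and a factor $|G|^{2/n}$ in the Sobolev inequality. For the symmetric group, $\log |G|\sim N\log N$.

For general functions, the Gaussian spectral gap follows from Rösler's generalized Hermite polynomials [R1]. Li and Zhao [LZ] proved a curvature condition for $G=\mathbb Z_2^N$. Such a condition does not directly give a logarithmic Sobolev inequality, because $\Delta_k$ has no chain rule. Hypercontractivity results were announced in the preprint [M], which appears to have been withdrawn. To my knowledge, none of the sharp constants below was known for general root systems.

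### New results

**Theorem A.** *Let $U$ be smooth and $G$-invariant, with $\nabla^2U\ge\rho\,\mathrm{Id}$ for some $\rho>0$. Then*
$$\operatorname{Ent}_{\mu_U}(f^2)\le\frac2\rho\,\mathcal E_U(f)\le\frac2\rho\int|\nabla_kf|^2d\mu_U\qquad(f\in\mathcal F_U).$$
*For $U=\rho|x|^2/2$, the constant in the first inequality is optimal.*

By Gross's theorem for symmetric Markov semigroups [G, Da], the semigroup $P_t=e^{t(\Delta_k-x\cdot\nabla)}$ on the Gaussian space $U=|x|^2/2$ therefore satisfies
$$\|P_t\|_{L^p\to L^q}=1\iff e^{2t}\ge\frac{q-1}{p-1}\qquad(1<p<q<\infty).$$
Necessity, like the optimality in Theorem A, follows by testing $1+\varepsilon x_1$, since $P_tx_1=e^{-t}x_1$.

Let $\mathcal D_p$ be the completion of $C_c^\infty$ in the norm $\|\nabla_kf\|_2+\|f\|_{2p}$, where the norms refer to $\mu$.

**Theorem B.** (i) *If $n>2$ and $p=n/(n-2)$, then every $f\in\mathcal D_p$ satisfies*
$$\|\nabla_kf\|_2^2\ge S_n\|f\|_{2n/(n-2)}^2,\qquad S_n=n(n-2)\Big(\frac{\Gamma(n/2)}{\Gamma(n)}\Big)^{2/n}.$$

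(ii) *Let $p>1$ and $(n-2)p<n$, and define $\theta$ by $\frac1{2p}=\theta(\frac12-\frac1n)+\frac{1-\theta}{p+1}$. The quotient*
$$\|\nabla_kf\|_2^\theta\,\|f\|_{p+1}^{1-\theta}\big/\|f\|_{2p}$$
*attains its minimum on $(\mathcal D_p\cap L^{p+1})\setminus\{0\}$.*

*In both cases the extremals are exactly the functions*
$$c\,(b+|x-x_0|^2)^{-1/(p-1)},\qquad c\ne0,\quad b>0,\quad x_0\perp R.$$

For the unnormalized measure $w\,dx$, the Sobolev constant is $c_k^{2/n}S_n$. For $k=0$, Theorem B is due to Aubin and Talenti [A, T] and to Del Pino and Dolbeault [DD].

We deduce Theorem B from Theorem A through a general principle.

**Theorem C.** *Let $(\mathcal E,\mathcal F)$ be a symmetric Dirichlet form, local or not, on a $\sigma$-finite standard measure space $(X,\mu)$, and let $n>0$. Suppose that*
$$\operatorname{Ent}_\mu(g^2)+n\big(1+\tfrac12\log\tau\big)\|g\|_2^2\le\tau\,\mathcal E(g)\tag{LS}$$
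*for all $\tau>0$ and all $g\in\mathcal F$ with $g^2\log g^2\in L^1$. Let $\nu\ge n$ and $\nu>2$, and put $p=\nu/(\nu-2)$ and $\kappa=\nu-n/2$. Then every $f\in\mathcal F$ with $\int|f|^{2p}d\mu=\Gamma(\kappa)/\Gamma(\nu)$ satisfies*
$$\frac{\Gamma(\nu)}{(\nu-2)^2}\,\mathcal E(f)+(\nu-n)\Gamma(\nu-1)\int|f|^{p+1}d\mu\ \ge\ \kappa\,\Gamma(\kappa-1).\tag{1}$$
*In particular, if $n>2$, then $\mathcal E(f)\ge S_n\|f\|_{2n/(n-2)}^2$ for all $f\in\mathcal F$.*

With a loss in the constant, this implication is classical [BCLS]. I have not found the lossless version in the literature.

Theorem A rests on a Bochner inequality that controls the *energies* of the divided differences $D_\alpha f$ (Section 3). Combined with the logarithmic mean, it replaces the chain rule (Section 4). Theorems C and B are proved in Sections 5 and 6. Section 7 treats the measures of [V2] and random walks on Coxeter groups.

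## 2. Preliminaries

In Sections 2–4, $U$ is as in Theorem A and $L=\Delta_k-\nabla U\cdot\nabla$. The operators $D_\alpha$ and $L$ preserve $C_c^\infty$. The operator $L$ commutes with $G$, and
$$L(fg)=fLg+gLf+2\langle\delta f,\delta g\rangle.\tag{2}$$
Dunkl integration by parts gives, for $f,g\in C_c^\infty$,
$$-\int gLf\,d\mu_U=\mathcal E_U(f,g)=\int\Big(\nabla_kf\cdot\nabla_kg-2\sum_\alpha k_\alpha t_\alpha\,\partial_\alpha U\,D_\alpha f\,D_\alpha g\Big)d\mu_U.$$
Since $\partial_\alpha U$ vanishes on $\alpha^\perp$, convexity gives
$$\partial_\alpha U/t_\alpha\ge\rho.\tag{3}$$
This proves the second inequality in Theorem A. The same calculation with $U=0$ gives $\mathcal E(f)=\|\nabla_kf\|_2^2$.

The form $\mathcal E_U$ is a Dirichlet form, and $1\in\mathcal F_U$. If $\mathcal E_U(h)=0$, then $h$ is invariant and constant on each chamber, hence constant. We also write $L$ for the self-adjoint generator of $\mathcal E_U$.

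**Lemma 1.** *$C_c^\infty$ is a core for $L$.*

*Proof.* It suffices to show that any $f\in L^2(\mu_U)$ orthogonal to $(1-L)C_c^\infty$ vanishes. The function $g=e^{-U/2}f\in L^2(\mu)$ weakly solves $\Delta_kg=Vg$, with $V$ smooth and invariant.

Let $\chi\in C_c^\infty$ be radial. The commutator $[\Delta_k,\chi]=2\nabla\chi\cdot\nabla+(\Delta_k\chi)$ is bounded from $H_k^1$ to $L^2(\mu)$. Being skew-symmetric, it is also bounded from $L^2(\mu)$ to the dual space $H_k^{-1}$. So $\Delta_k(\chi g)\in H_k^{-1}$. The Dunkl transform turns $\Delta_k$ into multiplication by $-|\xi|^2$ [R2]. Hence $\chi g\in H^1_k$ and $\chi f\in\mathcal F_U$.

We may therefore test the equation with $\chi^2f$, which gives
$$\mathcal E_U(\chi f)+\int\chi^2f^2d\mu_U=\int f^2|\nabla\chi|^2d\mu_U.$$
Letting $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$ gives $f=0$. ∎

On each chamber, $U-\log w$ is $\rho$-convex. The conditional measure thus satisfies the classical logarithmic Sobolev inequality with constant $2/\rho$ [BE, BL1]. Summing over chambers gives
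$$\operatorname{Ent}_{\mu_U}(f^2)\le\frac2\rho\,\mathcal E_U(f)+\log|G|\int f^2d\mu_U.\tag{4}$$
Consequently, the squares of a bounded sequence in $\mathcal F_U$ are uniformly integrable. Together with Rellich's theorem inside the chambers, this shows that the embedding $\mathcal F_U\subset L^2(\mu_U)$ is compact.

## 3. A Bochner inequality

**Proposition 2.** *If $f\in\operatorname{Dom}L$, then $\delta_if\in\mathcal F_U$ for all $i\in I$, and*
$$\sum_{i\in I}\mathcal E_U(\delta_if)+\rho\,\mathcal E_U(f)\le\int(Lf)^2d\mu_U.\tag{5}$$

In the proof, distinct roots interact only through
$$Q(f)=-\sum_{\alpha,\beta}k_\alpha k_\beta\frac{\langle\alpha,\beta\rangle}{t_\alpha}\,D_\alpha f\cdot D_\beta D_\alpha f.$$
The values of $Q(f)$ on a $G$-orbit off the walls depend only on the values of $f$ on that orbit.

**Lemma 3.** *For every $x$ off the walls, $\sum_{g\in G}Q(f)(gx)\ge0$.*

*Proof.* **Reduction to the plane.** Each summand of $Q$ is unchanged when $\alpha$ or $\beta$ changes sign. The terms with $\alpha=\beta$ vanish, since $D_\alpha^2=0$. Group the other terms by the plane spanned by $\alpha$ and $\beta$, and split $Gx$ into orbits of the dihedral group generated by the roots in that plane. This reduces the problem to $m$ equally spaced mirrors in $\mathbb C$. By homogeneity, we may assume that the orbit $O$, which has $2m$ points, lies on the unit circle.

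If $m$ is odd, $k$ is constant. If $m$ is even, $k$ is constant on each of the two alternating families of mirrors, and each family is itself equally spaced. So it suffices to treat the following two sums, with $k_\alpha k_\beta$ replaced by $1$:

- **Type I:** all pairs among $m$ equally spaced mirrors. Put $M=m$ and $\varepsilon=1$.
- **Type II:** $m=2M$, and $\alpha,\beta$ belong to opposite families. Put $\varepsilon=-1$.

**One mirror.** Let the mirror of $\alpha$ be the real axis, so that $t_\alpha=\sin\theta$ at $z=e^{i\theta}$. The reflections paired with $\alpha$ are $z\mapsto\omega\bar z$, where $\omega^M=\varepsilon$. Viewing roots as complex numbers, we have
$$\sum_\beta\beta\,D_\beta h(z)=\sum_{\omega^M=\varepsilon}\frac{h(z)-h(\omega\bar z)}{\bar z-\bar\omega z}.$$
For $h=z^p+\bar z^p$ and $|z|=1$, the summand on the right is
$$\sum_{b=0}^{p-1}\bar\omega^bz^{2b+1-p}-\sum_{b=1}^{p}\omega^bz^{p+1-2b}.$$
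Define
$$Ah=-\frac1{\sin\theta}\sum_\beta\langle\alpha,\beta\rangle D_\beta h,\qquad u_j(\theta)=\frac{\sin j\theta}{\sin\theta}.$$
Summing over $\omega$ and taking imaginary parts gives, for $1\le p<m$,
$$A(2\cos p\theta)=M\big(u_{p-1}+\mathbf 1_{p>M}\,u_{2M+1-p}+\mathbf 1_{p\ge M}\,u_{2M-1-p}\big).$$
The last two terms occur only in Type II. Also $A1=0$, and $u_j=\sum_{b=0}^{j-1}e^{i(j-1-2b)\theta}$ for $j\ge1$. Hence:

> $(*)$ For $1\le j\le m$, both $u_j$ and $Au_j$ are trigonometric polynomials of degree less than $j$ with nonnegative Fourier coefficients.

Note also that $u_0=0$ and $u_{-j}=-u_j$.

**Diagonalization.** The functions $e_j=e^{ij\theta}$, $-m<j\le m$, form a basis of the complex functions on $O$, by Vandermonde's determinant. For $\alpha=ie^{i\phi}$ we have $D_\alpha e_j=ie^{ij\phi}u_j(\theta-\phi)$. So the sesquilinear form associated with $\sum_OQ$ has matrix
$$q(e_j,e_l)=\frac12\sum_{e^{i\theta}\in O}\ \sum_{\phi\in\frac\pi m\mathbb Z/2\pi\mathbb Z}e^{i(j-l)\phi}\,(u_l\cdot Au_j)(\theta-\phi).$$
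A frequency $b$ of $u_l\cdot Au_j$ survives both sums only if $b\equiv j-l\pmod{2m}$ and $b\equiv0\pmod m$.

If $j\ne l$, these conditions force $|j-l|=m$ and $|b|\ge m$. But $|j-l|=m$ implies $|j|+|l|=m$ in our range of indices. By $(*)$, no such frequency occurs.

If $j=l$, only $b=0$ survives, and its coefficient is nonnegative by $(*)$. The matrix is therefore diagonal with nonnegative entries. ∎

*Proof of Proposition 2.* For $f\in C_c^\infty$,
$$\int(Lf)^2d\mu_U=-\mathcal E_U(f,Lf)=\sum_i\mathcal E_U(\delta_if)+\int\sum_i\delta_if\,[L,\delta_i]f\,d\mu_U.\tag{6}$$
Put $E_\alpha=\partial_\alpha D_\alpha f$, which is smooth and odd under $\sigma_\alpha$. Differentiating $t_\alpha D_\alpha f=(f-f^\alpha)/2$ gives
$$t_\alpha E_\alpha=\tfrac12\big(\partial_\alpha f+(\partial_\alpha f)^\alpha\big)-D_\alpha f.\tag{7}$$
Now differentiate the formula for $Lf$, using $\partial_\xi(f^\alpha)=(\partial_\xi f)^\alpha-2\langle\alpha,\xi\rangle(\partial_\alpha f)^\alpha$ and (7). This gives
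$$[L,\partial_\xi]f=\nabla^2U(\xi,\nabla f)+4\sum_\alpha k_\alpha\langle\alpha,\xi\rangle\frac{E_\alpha}{t_\alpha}.$$
Since $L$ commutes with $\sigma_\alpha$, we have $t_\alpha D_\alpha Lf=L(t_\alpha D_\alpha f)$. Expanding by (2), with $Lt_\alpha=-\partial_\alpha U$ and $D_\beta t_\alpha=\langle\alpha,\beta\rangle$, gives
$$[L,D_\alpha]f=\frac{\partial_\alpha U}{t_\alpha}D_\alpha f-\frac2{t_\alpha}\Big(E_\alpha+2\sum_\beta k_\beta\langle\alpha,\beta\rangle D_\beta D_\alpha f\Big).$$
The last integrand in (6) is therefore
$$\nabla^2U(\nabla f,\nabla f)+2\sum_\alpha k_\alpha\frac{\partial_\alpha U}{t_\alpha}(D_\alpha f)^2+4\sum_\alpha k_\alpha\frac{E_\alpha}{t_\alpha}(\partial_\alpha f-D_\alpha f)+8Q(f).$$
The whole expression and its first three terms are smooth with compact support. Hence so is $Q(f)$.

By (3), the first two terms add up to at least $\rho|\delta f|^2$. The function $E_\alpha/t_\alpha$ is even under $\sigma_\alpha$, so by (7) the third term has integral $4\sum_\alpha k_\alpha\int E_\alpha^2\,d\mu_U\ge0$. The fourth term has nonnegative integral by Lemma 3. This proves (5) on $C_c^\infty$.

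For $f\in\operatorname{Dom}L$, Lemma 1 gives $f_j\in C_c^\infty$ converging to $f$ in the graph norm. Applied to differences, (5) shows that $(\delta_if_j)_j$ is Cauchy in $\mathcal F_U$. We may then pass to the limit. ∎

## 4. Proof of Theorem A

We follow Rothaus's variational strategy [Ro]: a failure of the inequality would produce a nonconstant solution of a semilinear equation. The next proposition excludes such solutions. Its proof uses the logarithmic mean, familiar from the entropy calculus of Markov chains [Ma].

**Proposition 4.** *Let $\psi\in C^1(\mathbb R)$ satisfy $\psi'\le\lambda<\rho$. Suppose that $f\in\operatorname{Dom}L$ is bounded above and below by positive constants and that $-Lf=f\,\psi(\log f)$. Then $f$ is constant.*

*Proof.* We use Picone's inequality in the following form. Let $W\in\mathcal F_U$ be bounded above and below by positive constants, and let $B$ be bounded. Suppose that $\mathcal E_U(W,h)\ge\int BWh\,d\mu_U$ for all bounded $h\ge0$ in $\mathcal F_U$. Then
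$$\mathcal E_U(g)\ge\int Bg^2d\mu_U\qquad(g\in\mathcal F_U).\tag{8}$$
For bounded $g$ this follows from the pointwise inequality $\langle\delta W,\delta(g^2/W)\rangle\le|\delta g|^2$. The general case follows by truncation.

Put $V=\psi(\log f)$. Taking $W=f$ in (8), and using Proposition 2 to see that $\partial_jf\in\mathcal F_U$, we get
$$\sum_{j=1}^N\mathcal E_U(\partial_jf)\ge\int V|\nabla f|^2d\mu_U\ge\int\big(\nabla f\cdot\nabla(fV)-\lambda|\nabla f|^2\big)d\mu_U.\tag{9}$$

For $D_\alpha f$ we take instead $W=\Lambda(f,f^\alpha)$, where
$$\Lambda(a,b)=\frac{a-b}{\log a-\log b}=\int_0^1a^sb^{1-s}ds.$$
This function is smooth and concave on $(0,\infty)^2$. Write $\Lambda_1,\Lambda_2$ for its partial derivatives at $(f,f^\alpha)$. For $h\ge0$, concavity gives the pointwise bound
$$\langle\delta W,\delta h\rangle\ge\langle\delta f,\delta(\Lambda_1h)\rangle+\langle\delta f^\alpha,\delta(\Lambda_2h)\rangle.$$
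For the gradient terms, this is the inequality $\nabla^2\Lambda\le0$. For the difference terms, it follows from
$$\nabla\Lambda(y)\cdot(y-y')\le\Lambda(y)-\Lambda(y')\le\nabla\Lambda(y')\cdot(y-y').$$
The function $f^\alpha$ solves the same equation as $f$. Hence (8) holds with
$$B=\frac{\Lambda_1fV+\Lambda_2f^\alpha V^\alpha}{W}.$$
Where $f\neq f^\alpha$, differentiating $\log\Lambda$ gives
$$B=\frac{fV-f^\alpha V^\alpha}{f-f^\alpha}-\frac{V-V^\alpha}{\log f-\log f^\alpha}\ \ge\ \frac{D_\alpha(fV)}{D_\alpha f}-\lambda.$$
Therefore
$$\mathcal E_U(D_\alpha f)\ge\int\big(D_\alpha f\,D_\alpha(fV)-\lambda(D_\alpha f)^2\big)d\mu_U.\tag{10}$$

Multiply (10) by $2k_\alpha$, sum over $\alpha$, and add (9):
$$\sum_i\mathcal E_U(\delta_if)\ge\mathcal E_U(f,fV)-\lambda\,\mathcal E_U(f)=\int(Lf)^2d\mu_U-\lambda\,\mathcal E_U(f).$$
Comparison with (5) gives $(\rho-\lambda)\mathcal E_U(f)\le0$. ∎

*Proof of Theorem A.* Fix $0<\lambda<\rho$. By taking absolute values, truncating and normalizing, it suffices to prove $\mathcal E_U(f_0)\ge\frac\lambda2\operatorname{Ent}(f_0^2)$ for positive $f_0\in\mathcal F_U$ with $\|f_0\|_2=1$ and $|\log f_0|\le K$ for some $K$.

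Choose $\psi\in C^1$ with $\psi'\le\lambda$, such that $\psi(u)=\lambda u$ for $|u|\le K$ and $\psi(u)=-u$ for large $|u|$. The function
$$F(s)=2\int_1^{|s|}r\,\psi(\log r)\,dr$$
is $C^1$ and bounded above. For $|\log s|\le K$ it equals $\frac\lambda2(s^2\log s^2-s^2+1)$. Consider
$$\mathcal I(f)=\mathcal E_U(f)-\int F(f)\,d\mu_U,\qquad f\in\mathcal F_U,\quad\|f\|_2=1.$$
By the compact embedding and Fatou's lemma, $\mathcal I$ has a minimizer $f$. We may take $f\ge0$. Inequality (4) justifies differentiation under the integral, so there is a constant $c$ with
$$\mathcal E_U(f,h)=\int f\big(\psi(\log f)+c\big)h\,d\mu_U$$
for all bounded $h\in\mathcal F_U$. The integrand is read as $0$ where $f=0$.

Choose $0<a<1<b$ such that $\psi(\log s)+c$ is positive for $s<a$ and negative for $s>b$.

- For $h=\min\{(f-b)_+,1\}$ we get $\mathcal E_U(h)\le\mathcal E_U(f,h)\le0$.
- For $h=(a-f)_+$ we get $\mathcal E_U(h)\le-\mathcal E_U(f,h)\le0$.

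In both cases $h$ is constant, and $\|f\|_2=1$ forces $h=0$. So $a\le f\le b$, and the equation shows that $f\in\operatorname{Dom}L$.

Proposition 4, applied to $\psi+c$, gives $f=1$. Hence
$$\mathcal E_U(f_0)-\tfrac\lambda2\operatorname{Ent}(f_0^2)=\mathcal I(f_0)\ge\mathcal I(1)=0.$$
Finally let $\lambda\uparrow\rho$. ∎

**Corollary 5.** *The form $\mathcal E(g)=\|\nabla_kg\|_2^2$ on $H^1_k$ satisfies* (LS), *with equality for $g=e^{-|x|^2/2\tau}$.*

*Proof.* Let $U=|x|^2/\tau$ and $\varphi^2=\tau^{-n/2}e^{-U}$, so that $\mu_U=\varphi^2\mu$ and $\rho=2/\tau$. We have $\Delta_k\varphi=(|x|^2/\tau^2-n/\tau)\varphi$. For $g=\varphi f\in C_c^\infty$, it follows that
$$\tau\mathcal E_U(f)=\tau\mathcal E(g)+\int(U-n)g^2d\mu,$$
$$\operatorname{Ent}_{\mu_U}(f^2)=\operatorname{Ent}_\mu(g^2)+\int\big(U+\tfrac n2\log\tau\big)g^2d\mu.$$
Theorem A now gives (LS) on $C_c^\infty$. It extends to compactly supported $g\in H^1_k$ by Fatou's lemma, and to general $g$ by radial cutoffs and dominated convergence. The choice $f=1$ gives equality. ∎

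## 5. Proof of Theorem C

If $f$ is a Euclidean extremal and $v=f^{1-p}$, then every $e^{-sv/2}$ is a Gaussian. For general $f$, we apply (LS) to all the functions $e^{-sv/2}$ and choose $\tau$ by monotone transport in the variable $s$. For other uses of transport and convexity in sharp Sobolev inequalities, see [CNV, BL2].

We may assume $f\ge0$. Note that $\kappa\ge\nu/2>1$. For $s>0$ put
$$v=f^{1-p}\in(0,\infty],\qquad g_s=e^{-sv/2}=\Phi_s(f),\qquad Z(s)=\int e^{-sv}d\mu,$$
where $\Phi_s(y)=\exp(-\frac s2y^{1-p})$ and $\Phi_s(0)=0$.

The function $\Phi_s$ is Lipschitz, and $\Phi_s(y)^2(1+|\log\Phi_s(y)|)\le C_sy^{2p}$. So $g_s$ is admissible in (LS). The function $Z$ is smooth, positive and decreasing, and
$$\operatorname{Ent}(g_s^2)=sZ'-Z\log Z.$$
Since $v^{-\nu}=f^{2p}$ and $v^{1-\nu}=f^{p+1}$, we also have
$$\int_0^\infty s^{\nu-1}Z\,ds=\Gamma(\kappa),\qquad\int_0^\infty s^{\nu-2}Z\,ds=\Gamma(\nu-1)\int f^{p+1}d\mu.\tag{11}$$

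**Step 1: the energy.** The curve $y\mapsto(\Phi_s(y))_{s>0}$ in $L^2(s^{\nu-3}ds)$ has constant speed. Indeed, writing $v=y^{1-p}$,
$$\int_0^\infty\Phi_s'(y)^2s^{\nu-3}ds=\frac{v^\nu}{(\nu-2)^2}\int_0^\infty s^{\nu-1}e^{-sv}ds=\frac{\Gamma(\nu)}{(\nu-2)^2}.$$
A chord is no longer than its arc, so for $y,y'\ge0$,
$$\int_0^\infty\big(\Phi_s(y)-\Phi_s(y')\big)^2s^{\nu-3}ds\le\frac{\Gamma(\nu)}{(\nu-2)^2}(y-y')^2.\tag{12}$$
The inequality is strict for $y\ne y'$, because tangent vectors at distinct points are not proportional.

Let $P_t$ be the semigroup of $\mathcal E$. As $t\downarrow0$, the quantities
$$\frac1{2t}\iint(g(x)-g(x'))^2P_t(x,dx')\mu(dx)+\frac1t\int g^2(1-P_t1)\,d\mu$$
increase to $\mathcal E(g)$. Thus (12) and monotone convergence give
$$\int_0^\infty s^{\nu-3}\mathcal E(g_s)\,ds\le\frac{\Gamma(\nu)}{(\nu-2)^2}\,\mathcal E(f).\tag{13}$$

**Step 2: the choice of $\tau$.** By (11), the relation
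$$\int_0^su^{\nu-1}Z(u)\,du=\int_0^{r(s)}u^{\kappa-1}e^{-u}\,du$$
defines an increasing diffeomorphism $r$ of $(0,\infty)$. Put $j=sr'/r$ and $m=s^\nu Z$. Then $m=r^\kappa e^{-r}j$, and so
$$\log Z=\kappa\log r-r+\log j-\nu\log s,\qquad \frac{sZ'}Z=\frac{sm'}m-\nu.$$
Apply (LS) to $g_s$ with $\tau=r/s^2$, and then use $\log y\le y-1$ twice:
$$\begin{aligned}\frac r{s^2}\,\mathcal E(g_s)&\ge Z\Big[\frac{sm'}m+r-\log j-(\nu-n)\Big(1+\log\frac rs\Big)\Big]\\&\ge Z\Big[\frac{sm'}m+r+1-j-(\nu-n)\frac rs\Big].\end{aligned}\tag{14}$$
After multiplication by $s^{\nu-1}/r$, this reads
$$s^{\nu-3}\mathcal E(g_s)+(\nu-n)s^{\nu-2}Z\ \ge\ \Big(\frac mr\Big)'+\big(r^{\kappa-1}+r^{\kappa-2}\big)e^{-r}r'.\tag{15}$$

**Step 3: integration.** Since $Z$ decreases,
$$\frac{m(s)}\nu\le\int_0^su^{\nu-1}Z(u)\,du\le\frac{r(s)^\kappa}\kappa.$$
As $\kappa>1$, it follows that $m/r\to0$ when $s\to0$. Also $m/r\ge0$ everywhere. So the integral of the left side of (15) over $(0,\infty)$ is at least
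$$\Gamma(\kappa)+\Gamma(\kappa-1)=\kappa\,\Gamma(\kappa-1).$$
With (11) and (13), this proves (1).

For $\nu=n$, (1) says that $\mathcal E(f)\ge n(n-2)\Gamma(n/2)/\Gamma(n)$ whenever $\int|f|^{2p}d\mu=\Gamma(n/2)/\Gamma(n)$. Homogeneity gives the Sobolev inequality on $\mathcal F\cap L^{2p}$, and truncation extends it to $\mathcal F$. ∎

## 6. Proof of Theorem B

Put $\nu=2p/(p-1)$. Then $\nu=n$ in case (i) and $\nu>n$ in case (ii). In case (i), terms with the factor $\nu-n$ are omitted.

**The inequalities.** By Corollary 5, Theorem C applies to the Dunkl form. Its proof also applies to $f\in\mathcal D_p$. Indeed, if $f_l\in C_c^\infty$ tends to $f$ in $\mathcal D_p$, then $\Phi_s(|f_l|)$ is bounded in $H^1_k$, so $g_s\in H^1_k$. Moreover, (13) follows directly from the formula for $|\delta f|^2$, the speed computation and (12).

Let $f_*=(1+|x|^2)^{-1/(p-1)}$. Since $\kappa>1$, radial cutoffs show that $f_*\in\mathcal D_p\cap L^{p+1}$. For this function, $Z=s^{-n/2}e^{-s}$, $r=s$ and $j=1$, and $g_s$ gives equality in (LS) with $\tau=1/s$. Since $f_*$ is invariant, (13) is an equality too. Thus $f_*$ gives equality in (1).

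This proves (i) and its sharpness. For (ii), apply (1) to $\ell^{n/2p}f(\ell x)$ and minimize over $\ell>0$. The minimum of the left side is a constant times a positive power of the quotient in (ii), so $f_*$ minimizes that quotient.

Scalar multiples, dilations and translations along $R^\perp$ preserve extremality. Hence all the listed functions are extremals.

**There are no other extremals.** Let $f\ge0$ be an extremal. After a scalar multiplication and a dilation, it gives equality in (1). Equality then holds in (13), and in both lines of (14) for almost every $s$.

By the strictness of (12), $f$ is $G$-invariant. In an open chamber, its Euler–Lagrange equation is therefore
$$-L_0f=c_1f^{2p-1}-c_2f^p,\qquad L_0=\Delta+\nabla\log w\cdot\nabla.$$
Since $N\le n$, the nonlinearity has at most critical growth in $\mathbb R^N$. By interior regularity [BK] and the strong maximum principle, $f$ is positive and smooth in the chamber.

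Equality in the second line of (14) gives $j\equiv1$. So $r=as$ and $Z=a^\kappa s^{-n/2}e^{-as}$ for some $a>0$. It also gives $a=1$ if $\nu>n$.

For almost every $s$, the function $g_s$ is extremal in (LS) with $\tau=a/s$. Varying it inside the chamber gives
$$-\tau L_0g_s=g_s\big[\log(g_s^2/Z)+n(1+\tfrac12\log\tau)\big].$$
In terms of $v$, this is
$$\frac a2L_0v-\frac{as}4|\nabla v|^2=n-s(v-a).$$
Comparing two values of $s$, we find
$$L_0v=\frac{2n}a,\qquad|\nabla v|^2=\frac{4(v-a)}a.$$
The classical Bochner formula for $L_0$ now gives
$$\|\nabla^2v\|_{HS}^2+2\sum_\alpha k_\alpha\Big(\frac{\partial_\alpha v}{t_\alpha}\Big)^2=\frac12L_0|\nabla v|^2=\frac{4n}{a^2}.$$
Expanding the squares and using $L_0v=2n/a$ once more, we obtain
$$\Big\|\nabla^2v-\frac2a\mathrm{Id}\Big\|_{HS}^2+2\sum_\alpha k_\alpha\Big(\frac{\partial_\alpha v}{t_\alpha}-\frac2a\Big)^2=0.$$
Hence $v=a+|x-x_0|^2/a$ with $x_0\perp R$. This holds on the chamber, and by invariance almost everywhere.

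Finally, let $f$ be an arbitrary extremal. Then $|f|$ is one too, so $|f|$ is positive and smooth, and $f$ has constant sign on each chamber. The equality $\mathcal E(f)=\mathcal E(|f|)$ forces these signs to agree. ∎

## 7. Two applications

### The Boltzmann measures of [V2]

**Corollary 6.** *Let $U=|x|^q$ with $q\ge2$. The best constant $C$ in $\operatorname{Ent}_{\mu_U}(f^2)\le C\,\mathcal E_U(f)$ satisfies*
$$\frac2n\,\frac{\Gamma((n+2)/q)}{\Gamma(n/q)}\le C\le\Big(\frac{\Gamma(1+n/q)}{\Gamma(1+n/2)}\Big)^{2/n}.$$
*Thus $C$ is of order $n^{2/q-1}$, up to factors depending only on $q$.*

*Proof.* The inequality implies $\operatorname{Var}f\le\frac C2\mathcal E_U(f)$. Summing over the coordinate functions gives $\int|x|^2d\mu_U\le Cn/2$, which is the lower bound.

For $q=2$, the upper bound is Theorem A. For $q>2$, let $T(x)=\eta(|x|)x/|x|$ be the increasing radial map carrying $e^{-|x|^2}\mu$ to $\mu_U$. Let $X_q$ denote a random variable with density proportional to $u^{n-1}e^{-u^q}$ on $(0,\infty)$.

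For $c>0$, the densities of $X_q$ and $cX_2$ agree at no more than two points. By Rolle's theorem, their distribution functions agree at no more than one point of $(0,\infty)$. So $\eta(u)/u$ is injective. It tends to $0$ at infinity and is therefore decreasing.

It follows that $0<\eta'(u)\le\eta(u)/u\le\ell$, where $\ell=\eta'(0)$ satisfies $\ell^n=\Gamma(1+n/q)/\Gamma(1+n/2)$. Thus $T$ is $\ell$-Lipschitz. Since $T$ commutes with $G$, we get $|\delta(f\circ T)|^2\le\ell^2|\delta f|^2\circ T$. Now apply the case $q=2$ to $f\circ T$. ∎

### Random walks on Coxeter groups

Assume $R\neq\emptyset$. By strict log-concavity on each chamber, the maximum points of $we^{-|x|^2/2}$ form a single orbit $O\cong G$. Give $O$ the uniform probability measure and the generator
$$Jf=\sum_\alpha k_\alpha\,\frac{f^\alpha-f}{t_\alpha^2}.$$

**Corollary 7.** *Every function on $O$ satisfies $\operatorname{Ent}_O(f^2)\le-2\,\mathbb E_O[fJf]$. The constant $2$ is optimal.*

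*Proof.* Extend $f$ to a function in $C_c^\infty$. Apply Theorem A with multiplicity $sk$ and $U=s|x|^2/2$. As $s\to\infty$, the measures converge to the uniform measure on $O$, and the energy side tends to
$$4\sum_\alpha k_\alpha\,\mathbb E_O(D_\alpha f)^2=-2\,\mathbb E_O[fJf].$$
The critical point equation for $we^{-|x|^2/2}$ says that $Jx=-x$ on $O$. Testing $1+\varepsilon t_\alpha$ gives optimality. ∎

For $A_1$, this is Gross's two-point inequality. For the dihedral system with $m$ mirrors and constant multiplicity, $J$ is the word-length generator on $\mathbb Z_{2m}$, and we recover the even case of a recent theorem of Yao [Y]. For $A_{N-1}$, we obtain the exact logarithmic Sobolev constant of the interchange process on $S_N$ with rates $(h_i-h_j)^{-2}$, where the $h_i$ are the zeros of the Hermite polynomial $H_N$.

## References

- [A] T. Aubin, Problèmes isopérimétriques et espaces de Sobolev, *J. Differential Geom.* 11 (1976).
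- [AAP] S. Adhikari, V. P. Anoop, S. Parui, Existence of an extremal of Dunkl-type Sobolev inequality and of Stein–Weiss inequality for D-Riesz potential, arXiv:1902.08530.
- [AS] B. Amri, M. Sifi, Riesz transforms for Dunkl transform, *Ann. Math. Blaise Pascal* 19 (2012).
- [BCLS] D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, Sobolev inequalities in disguise, *Indiana Univ. Math. J.* 44 (1995).
- [BE] D. Bakry, M. Émery, Diffusions hypercontractives, *Séminaire de Probabilités XIX* (1985).
- [BK] H. Brezis, T. Kato, Remarks on the Schrödinger operator with singular complex potentials, *J. Math. Pures Appl.* 58 (1979).
- [BL1] S. Bobkov, M. Ledoux, From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities, *Geom. Funct. Anal.* 10 (2000).
- [BL2] S. Bobkov, M. Ledoux, From Brunn–Minkowski to sharp Sobolev inequalities, *Ann. Mat. Pura Appl.* 187 (2008).
- [CL] D. Chafaï, J. Lehec, On Poincaré and logarithmic Sobolev inequalities for a class of singular Gibbs measures, *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 2256 (2020).
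- [CNV] D. Cordero-Erausquin, B. Nazaret, C. Villani, A mass-transportation approach to sharp Sobolev and Gagliardo–Nirenberg inequalities, *Adv. Math.* 182 (2004).
- [CRS] X. Cabré, X. Ros-Oton, J. Serra, Sharp isoperimetric inequalities via the ABP method, *J. Eur. Math. Soc.* 18 (2016).
- [Da] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge Univ. Press, 1989.
- [DD] M. Del Pino, J. Dolbeault, Best constants for Gagliardo–Nirenberg inequalities and applications to nonlinear diffusions, *J. Math. Pures Appl.* 81 (2002).
- [G] L. Gross, Logarithmic Sobolev inequalities, *Amer. J. Math.* 97 (1975).
- [LZ] H. Li, M. Zhao, Dimension-free square function estimates for Dunkl operators, arXiv:2003.11843.
- [M] M. Maslouhi, On the generalized Ornstein–Uhlenbeck semigroup, arXiv:1907.13474.
- [Ma] J. Maas, Gradient flows of the entropy for finite Markov chains, *J. Funct. Anal.* 261 (2011).
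- [R1] M. Rösler, Generalized Hermite polynomials and the heat equation for Dunkl operators, *Comm. Math. Phys.* 192 (1998).
- [R2] M. Rösler, Dunkl operators: theory and applications, Lecture Notes in Math. 1817 (2003).
- [Ro] O. Rothaus, Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities, *J. Funct. Anal.* 42 (1981).
- [T] G. Talenti, Best constant in Sobolev inequality, *Ann. Mat. Pura Appl.* 110 (1976).
- [V1] A. Velicu, Sobolev-type inequalities for Dunkl operators, arXiv:1811.11118.
- [V2] A. Velicu, Logarithmic Sobolev inequalities for Dunkl operators with applications to functional inequalities for singular Boltzmann–Gibbs measures, arXiv:1910.06857.
- [Y] G. Yao, A complete solution of optimal hypercontractivity and log-Sobolev inequalities on cyclic groups $\mathbb Z_n$ for $n\ge4$, arXiv:2605.30867.
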